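\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\defi}[1]{{\upshape\bfseries #1}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\oo}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main*}{Main Theorem}
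\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Connectivity of hypergraph matching complexes]{Prime powers and the connectivity of hypergraph matching complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the conjecture of Athanasiadis on the connectivity of the matching complex of a complete $k$-uniform hypergraph. It is true when $k+1$ is a prime power and false for every other $k$. In the second case we improve the known connectivity bound by a term that grows linearly with the number of points. In the first case we also obtain syzygies of Veronese embeddings that exist in positive characteristic but not in characteristic zero. The proofs use a subquotient estimate, the Koszul homology of FI-modules, and tilting modules for $\SL_2$.
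\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

For integers $k\geq 2$ and $n\geq 0$, the \defi{matching complex} $M_k(n)$ is the simplicial complex whose vertices are the $k$-element subsets of an $n$-element set, and whose faces are the collections of pairwise disjoint subsets. Let
\[
\mu=\mu_k(n)=\left\lfloor\frac{n-k}{k+1}\right\rfloor .
\]
Athanasiadis \cite{Ath} proved that $M_k(n)$ is $(\mu-1)$-connected, and conjectured that this bound is sharp. Leaving aside $n\leq k$, where the complex is empty or a point, this means that $M_k(n)$ is never $\mu$-connected. We show that the answer depends on the arithmetic of $k+1$.

\begin{main*}
Let $k\geq 2$ and let $\ell$ be a prime. If $k+1$ is a power of $\ell$, then
\begin{equation}\label{eq:main-nonvan}
\widetilde H_{\mu}(M_k(n);\F_\ell)\neq 0\quad\text{for all } n>k.
\end{equation}
If $k+1$ is not a power of $\ell$, then for every $p\geq 0$,
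\begin{equation}\label{eq:main-van}
\widetilde H_{p-1}(M_k(n);\F_\ell)=0\quad\text{for all } n\geq (k+1)p+k-1-\left\lfloor\frac{p-k}{2}\right\rfloor .
\end{equation}
Consequently, the conjecture holds for a given $k$ and all $n>k$ if and only if $k+1$ is a prime power. For any other $k$, the complex $M_k(n)$ is $\mu$-connected when $n=k^2+2k-1$ and whenever $n\geq 3k(k+1)-1$.
\end{main*}

The theorem determines the connectivity of $M_k(n)$ for all $n$ when $k=2,3,4,6,7,8,10,\dots$. For the remaining $k$ we do not know the exact connectivity, but (\ref{eq:main-van}) applies to every prime and shows that it is at least $n/(k+\frac12)-O(1)$, instead of the predicted $n/(k+1)-O(1)$. The first such case is $k=5$. The following table lists the largest $n$ for which each of the two bounds allows $\widetilde H_{p-1}(M_5(n);\Z)$ to be non-zero.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|ccccccc}
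$p$ & $4$ & $5$ & $6$ & $7$ & $8$ & $9$ & $15$\\ \hline
bound of \cite{Ath} & $28$ & $34$ & $40$ & $46$ & $52$ & $58$ & $94$\\ \hline
bound (\ref{eq:main-van}) & $28$ & $33$ & $39$ & $44$ & $50$ & $55$ & $88$
\end{tabular}
\end{center}
For instance $M_5(34)$ is $4$-connected, although $\mu_5(34)=4$.

The connectivity of these complexes was studied by Bj\"orner, Lov\'asz, Vre\'cica and \v Zivaljevi\'c \cite{BLVZ}, and by Ksontini \cite{Kso} in connection with Quillen complexes of symmetric groups; see \cite{Wac} for a survey. For $k=2$ the bound is due to \cite{BLVZ} and to Bouc \cite{Bou}. Its sharpness was proved by Bouc when $n\equiv 0,1\pmod 3$ and by Shareshian and Wachs \cite{SW} in general, and for large $n$ it is caused by $3$-torsion. We recover this sharpness by taking $k=2$ and $\ell=3$ in (\ref{eq:main-nonvan}). To our knowledge the conjecture had not been decided for any $k\geq 3$. The paper \cite{Ath} also treats multiple chessboard complexes, which we do not consider.

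Matching complexes compute the multilinear part of the syzygies of Veronese embeddings. In that language, Bruns, Conca and R\"omer \cite{BCR} obtained the homological form of the bound of Athanasiadis. They improved it by one for $p\geq k$ when the characteristic is zero or larger than $k+1$, and deduced that in those characteristics the Veronese embeddings of degree $k$ have the Green--Lazarsfeld property $N_{k+1}$. Our theorem shows that $N_{k+1}$ fails for large projective spaces when $k+1$ is a power of the characteristic (Corollary~\ref{cor:veronese}). In particular the property $N_{3k-3}$, predicted over $\mathbb C$ by Ottaviani and Paoletti \cite{OP}, fails in these cases.

The method for (\ref{eq:main-nonvan}) has a parallel in the work of Oeding, Raicu and Sam on Segre embeddings. They run the Kempf--Weyman technique relative to an auxiliary projective space, which exhibits an unknown syzygy group as a subquotient of a sum of terms built from smaller syzygy groups and exterior powers \cite[Theorem~2.1]{ORS}. Bott's theorem and an inductive vanishing range then eliminate the terms. We also prove a subquotient estimate, but read it in the opposite direction. The group being bounded is one whose dimension we can compute, and the known vanishing range eliminates all terms except one, which therefore cannot vanish. The role of Bott's theorem is played by the freeness of $H^0(\PP^1,\mathcal O(k))$ over a truncated polynomial ring, and this is where prime powers enter. The auxiliary complexes are of the kind studied by Mnukhin and Siemons \cite{MS} and by Wildon \cite{Wil}. The dichotomy itself was suggested by the tensor categories $\mathrm{Ver}_{\ell^e}$ of Benson, Etingof and Ostrik \cite{BEO}, although these categories are not used in the proofs.

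Section~\ref{sec:prelim} fixes notation and collects background on Koszul homology and on representations of $\SL_2$. Section~\ref{sec:cycles} bounds the regularity of the modules of cycles and describes their last generators and relations. We prove (\ref{eq:main-van}) in Section~\ref{sec:vanishing} and (\ref{eq:main-nonvan}) in Section~\ref{sec:nonvanishing}. Section~\ref{sec:examples} contains examples and the application to syzygies.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k\geq 2$ is fixed, $Q=k+1$, and $\F$ is an algebraically closed field of characteristic $\ell>0$. The dimension of homology with coefficients in $\F$ is the same as with coefficients in $\F_\ell$.

\subsection{Chains}

An \defi{edge} of a finite set $X$ is a $k$-element subset, and a \defi{matching} is a set of pairwise disjoint edges. Points outside all edges of a matching are called \defi{free}. We write $C_p(X)$ for the vector space with one basis element $[e_1]\cdots[e_p]$ for each matching with $p$ edges, where the symbols $[e]$ anticommute. The differential is given by $\partial[e]=1$ and the Leibniz rule. We write $Z_p(X)$, $B_p(X)$ and $H_p(X)$ for cycles, boundaries and homology, and we replace $X$ by $n=|X|$ when only the cardinality matters. Thus
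\[
H_p(n)=\widetilde H_{p-1}(M_k(n);\F),
\]
and $H_p=0$ for $p<0$. Chains on disjoint sets can be multiplied. If $b$ has $k-1$ elements and $a\notin b$, we abbreviate $[b\cup\{a\}]$ to $[ba]$.

If $w$ is a cycle on $X'$ and $e$ is an edge disjoint from $X'$, then $w=\partial([e]w)$. Hence
\begin{equation}\label{eq:kill}
H_p(X')\lra H_p(X)\ \text{ is zero whenever } X'\subset X \text{ and } |X\setminus X'|\geq k.
\end{equation}

\subsection{Koszul homology}\label{subsec:koszul}

An \defi{FI-module} is a functor from finite sets and injections to vector spaces. Its part of \defi{degree} $n$ is its value on an $n$-element set, a representation of the symmetric group $\fS_n$. Each of $C_p,Z_p,B_p,H_p$ is an FI-module. For an FI-module $N$, let $\Tor_i(N)(X)$ be the homology of the Koszul complex with terms
\begin{equation}\label{eq:koszul}
\bigoplus_{I\subset X,\ |I|=i}\det(I)\oo N(X\setminus I).
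\end{equation}
Here $\det(I)$ is the line spanned by $a_1\wedge\dots\wedge a_i$ for $I=\{a_1,\dots,a_i\}$, and the differential is the alternating sum of the maps that return one point of $I$ to $X\setminus I$ (see \cite{CE}). Short exact sequences give long exact sequences of $\Tor$. The module $N$ is generated in degrees at most $g$ if and only if $\Tor_0(N)$ vanishes in degrees above $g$. We call $N$ \defi{$g$-regular} if $\Tor_i(N)$ vanishes in degrees above $g+i$ for all $i\geq 0$.

A representation $G$ of $\fS_g$ defines a functor on $g$-element sets and bijections, and hence a \defi{free} FI-module
\[
F_G(X)=\bigoplus_{X'\subset X,\ |X'|=g}G(X'),\qquad F_G(g+j)=\operatorname{Ind}_{\fS_g\times\fS_j}^{\fS_{g+j}}(G\boxtimes\F).
\]
The Koszul complex of $F_G$ is a sum of augmented chain complexes of simplices on the sets $X\setminus X'$. So $\Tor_i(F_G)=0$ for $i>0$, and $\Tor_0(F_G)$ lives in degree $g$. The module $C_p$ is free, with $g=kp$.

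\subsection{Representation theory}\label{subsec:reps}

Let $U=\F^2$ be the standard representation of $\SL_2$. All $\SL_2$-modules are rational and finite dimensional. For a three-element set $A\subset X$ we put $\fa_A=\sum_{\pi}\sgn(\pi)\pi$, the sum over the permutations of $A$. These elements generate a two-sided ideal $\fA$ of the group algebra of $\fS_n$, and for an $\fS_n$-module $N$ we write $\overline N=N/\fA N$.

\begin{theorem}[De Concini--Procesi {\cite[\S4]{DP}}]\label{thm:DP}
The action on tensor factors gives a surjection $\F\fS_n\to\End_{\SL_2}(U^{\oo n})$ with kernel $\fA$.
\end{theorem}

Let $L(m)$ be the simple module of highest weight $m$, let $Y^{(r)}$ be the $r$-th Frobenius twist of $Y$, and let $\St_r=L(\ell^r-1)=\Sym^{\ell^r-1}U$ be the Steinberg module. We use the following standard facts, for which see \cite[Chapters II.3 and II.E]{Jan}.
\begin{itemize}
\item $L(b+\ell^ra)=L(b)\oo L(a)^{(r)}$ for $0\leq b<\ell^r$ and $a\geq 0$.
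\item For $a<\ell$, the module $L(a)=\Sym^aU$ is tilting.
\item Tensor products of tilting modules are tilting, and $\Ext^1$ between tilting modules is zero.
\item If $T$ is tilting, then so is $\St_1\oo T^{(1)}$.
\end{itemize}
The next consequence is also well known (see \cite{BEO}).

\begin{lemma}\label{lem:steinberg}
If all weights of $Y$ are less than $\ell^{r+1}$, then $\St_r\oo Y$ is tilting. In particular, a short exact sequence of such modules splits after tensoring with $\St_r$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is simple. The case $r=0$ is listed above. For $r>0$ write $Y=L(b)\oo (Y')^{(1)}$ with $b<\ell$ and with the weights of $Y'$ less than $\ell^r$. Then $\St_r\oo Y=L(b)\oo\St_1\oo(\St_{r-1}\oo Y')^{(1)}$ is tilting by induction.
\end{proof}

\section{Regularity of the cycles}\label{sec:cycles}

We start from the following statement, whose second half is the homological form of the bound of Athanasiadis.

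\begin{proposition}\label{prop:basic}
For every $p\geq 0$, the FI-module $Z_p$ is $Qp$-regular, and $H_p(n)=0$ for $n\geq Qp+k$.
\end{proposition}

Both the regularity bound and the cycles $[ba]-[ba']$ used below go back to \cite{BCR}. We give a proof because we need the following more precise inductive step.

\begin{lemma}\label{lem:step}
Let $p\geq 1$ and $g>kp$.
\begin{enumerate}
\item If $Z_{p-1}$ is $(g-2)$-regular and $H_{p-1}$ vanishes in degrees above $g-2$, then $Z_p$ is $g$-regular.
\item If $Z_{p-1}$ is $(g-Q)$-regular, then $Z_p$ is $g$-regular. Moreover, $\Tor_0(Z_p)$ in degree $g$ and $\Tor_1(Z_p)$ in degree $g+1$ are spanned, respectively, by the classes of
\begin{equation}\label{eq:gens}
([ba]-[ba'])\,w\qquad\text{and}\qquad\sum_{\mathrm{cyc}}a''\oo([ba]-[ba'])\,w .
\end{equation}
Here $|b|=k-1$, the sum runs over the cyclic permutations of $a,a',a''$, and $w$ is a cycle in $Z_{p-1}$ on the remaining $g-Q$ points.
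\end{enumerate}
\end{lemma}

\begin{proof}
By (\ref{eq:kill}), the hypothesis of (2) implies that $H_{p-1}$ vanishes in degrees above $g-Q+k-1=g-2$. So it implies the hypothesis of (1). Consider the exact sequences
\[
0\to Z_p\to C_p\to B_{p-1}\to 0,\qquad 0\to B_{p-1}\to Z_{p-1}\to H_{p-1}\to 0 .
\]
In degrees at least $g+i$, all $\Tor$ groups of $C_p$ vanish, and so does $\Tor_{i+1}(Z_{p-1})$. In these degrees the connecting maps therefore give a surjection
\begin{equation}\label{eq:surj}
\Tor_{i+2}(H_{p-1})\twoheadrightarrow\Tor_{i+1}(B_{p-1})\cong\Tor_i(Z_p).
\end{equation}
The source is zero in degrees above $g+i$, since the relevant term (\ref{eq:koszul}) is zero. This proves (1).

For (2), let $|X|=g+i$. Since $Z_{p-1}$ is generated in degrees at most $g-Q$, the source of (\ref{eq:surj}) is spanned by the classes of $\det(I)\oo w$, where $|I|=i+2$ and $w\in Z_{p-1}(X\setminus(I\cup b))$ for a set $b\subset X\setminus I$ of size $k-1$. The Koszul differential of such an element is $\sum_{a\in I}\pm\det(I\setminus a)\oo w$. In the summand indexed by $a$ we can write $w=\partial([ba]w)$. The image under (\ref{eq:surj}) is thus the Koszul differential of $\sum_{a\in I}\pm\det(I\setminus a)\oo[ba]w$. For $I=\{a,a'\}$ and $I=\{a,a',a''\}$ this is, up to sign, the element displayed in (\ref{eq:gens}).
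\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:basic}]
The module $Z_0=C_0$ is $0$-regular, and Lemma~\ref{lem:step}(2) with $g=Qp$ gives the inductive step. The vanishing follows from (\ref{eq:kill}).
\end{proof}

\section{Vanishing when $k+1$ is not a power of the characteristic}\label{sec:vanishing}

In this section we assume that $Q$ is not a power of $\ell$. We define
\[
g_p=Qp-\left\lceil\frac{p-k}{2}\right\rceil,\qquad t_p=Qp+k-2-\left\lfloor\frac{p-k}{2}\right\rfloor .
\]
The following theorem contains (\ref{eq:main-van}).

\begin{theorem}\label{thm:vanishing}
For every $p\geq 0$, the FI-module $Z_p$ is $g_p$-regular, and $H_p(n)=0$ for $n>t_p$.
\end{theorem}

If $Z_p$ is generated in degrees at most $g$, then $H_p$ vanishes from degree $g+k$ on. We will show that at every second step it already vanishes in degree $g+k-1$. The first two lemmas describe the homology in this degree, and they hold in every characteristic.

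\begin{lemma}\label{lem:two-row}
If $H_{p-2}(n-2k-1)=0$ and $H_{p-3}(n-3k)=0$, then $\fA H_p(n)=0$.
\end{lemma}

\begin{proof}
Fix a three-element subset $A$ of $X$, where $|X|=n$. The chain map $\fa_A$ factors through its image $C'\subset C(X)$, so it is enough to show that $H_p(C')=0$.

If two points of $A$ are free in a matching, or lie in the same edge, then their transposition fixes the corresponding chain, and so $\fa_A$ kills it. In all other matchings exactly two or exactly three edges meet $A$, each in one point. The permutations of $A$ act freely on these matchings, because $k\geq 2$. So $C'$ has a basis indexed by their orbits.

The orbits with two edges meeting $A$ span a subcomplex. Removing one of those two edges frees a second point of $A$ and gives zero. Hence this subcomplex is a direct sum of copies of $C(n-2k-1)$, shifted by $2$. The quotient is a direct sum of copies of $C(n-3k)$, shifted by $3$. The hypotheses now give $H_p(C')=0$.
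\end{proof}

\begin{lemma}\label{lem:free}
Let $p\geq 1$ and $g\geq k(p+1)$, and assume that $Z_{p-1}$ is $(g-Q)$-regular. Then there is an $\fS_g$-module $G$ such that
\[
\overline{F_G(g+k-1)}\cong\overline{H_p(g+k-1)}\qquad\text{and}\qquad\overline{F_G(g+k)}=0 .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:step}(2), $Z_p$ is $g$-regular. Let $N\subset Z_p$ be the submodule generated by $B_p$ and by the cycles of degree less than $g$, and put $E=Z_p/N$. The module $E$ is zero in degrees below $g$ and is generated by $G=E(g)$. By (\ref{eq:kill}) we have
\[
E(g+k-1)=H_p(g+k-1)\qquad\text{and}\qquad E(g+k)=0 .
\]
Let $R$ be the kernel of the surjection $F_G\to E$. It suffices to prove that $R(X)\subset\fA F_G(X)$ for all $X$.

We have $\Tor_0(R)\cong\Tor_1(E)$, which is zero in degrees at most $g$. Since $B_p$ is a quotient of $C_{p+1}$, it is generated in degree $k(p+1)\leq g$. So $N$ is generated in degrees at most $g$, and $\Tor_1(Z_p)\to\Tor_1(E)$ is surjective in degrees above $g$. By Lemma~\ref{lem:step}(2), it follows that $R$ is generated by the elements
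\[
\rho=\sum_{\mathrm{cyc}}a''\oo([ba]-[ba'])\,w\ \in\ \bigoplus_{x\in X}E(X\setminus x)=F_G(X),\qquad |X|=g+1 .
\]
Choose $c\in b$ and let $e=(b\setminus\{c\})\cup\{a,a'\}$. Then $([ba]-[e])w$ is a cycle on $X\setminus a''$. The edge $e$ is symmetric in $a$ and $a'$, so its contributions cancel under antisymmetrization, and
\[
\rho=\fa_{\{a,a',a''\}}\bigl(a''\oo([ba]-[e])\,w\bigr).
\]
Thus the generators of $R$ lie in $\fA F_G$, and hence so do their images under all injections.
\end{proof}

The hypothesis on $Q$ enters only through the next lemma.

\begin{lemma}\label{lem:descent}
Let $G$ be an $\fS_g$-module. If $\overline{F_G(g+k)}=0$, then $\overline{F_G(g+k-1)}=0$.
\end{lemma}

\begin{proof}
Define a linear functor on $\SL_2$-modules by $\Phi(T)=\Hom_{\SL_2}(U^{\oo g},T)\oo_{\F\fS_g}G$. As $U$ is self-dual, we have
\[
\Hom_{\SL_2}(U^{\oo(g+j)},T)\oo_{\F\fS_{g+j}}F_G(g+j)\cong\Phi(T\oo U^{\oo j})_{\fS_j},
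\]
where the subscript denotes coinvariants. By Theorem~\ref{thm:DP}, the left side is unchanged if $F_G(g+j)$ is replaced by $\overline{F_G(g+j)}$, and it equals $\overline{F_G(g+j)}$ when $T=U^{\oo(g+j)}$. Therefore
\begin{equation}\label{eq:criterion}
\overline{F_G(g+j)}=0\quad\Longleftrightarrow\quad\Phi(T\oo U^{\oo j})_{\fS_j}=0\ \text{ for all }T.
\end{equation}
Let $\mathcal I$ be the class of modules $Y$ with $\Phi(T\oo Y)=0$ for all $T$. It is closed under passing to direct summands and under tensoring with any module. Choose $r\geq 0$ with $\ell^r<Q<\ell^{r+1}$.

\medskip
\noindent{\bf Step 1: $\St_r\oo\Sym^kU\in\mathcal I$.} By Lemma~\ref{lem:steinberg}, the surjection $\St_r\oo U^{\oo k}\to\St_r\oo\Sym^kU$ splits. It is also $\fS_k$-invariant. So $\Phi(T\oo\St_r\oo\Sym^kU)$ is a quotient of $\Phi(T\oo\St_r\oo U^{\oo k})_{\fS_k}$, which is zero by (\ref{eq:criterion}).

\medskip
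\noindent{\bf Step 2: $\St_r\in\mathcal I$.} Every composition factor of $\Sym^kU$ has the form $L(b)\oo L(a)^{(r)}$ with $b<\ell^r$ and $a\leq\ell-1$. Evaluate formal characters at $\zeta=\exp(\pi i/\ell^{r+1})$. The character of $L(\ell-1)^{(r)}$ vanishes at $\zeta$. The character of $\Sym^kU$ takes the value $\sin(\pi Q/\ell^{r+1})/\sin(\pi/\ell^{r+1})\neq 0$. So some composition factor $L=L(b)\oo L(a)^{(r)}$ has $a\leq\ell-2$.

By Lemma~\ref{lem:steinberg}, $\St_r\oo L$ is a summand of $\St_r\oo\Sym^kU$, so $\St_r\oo L\oo L^*\in\mathcal I$. The dimension $a+1$ of $L(a)$ is invertible in $\F$, so the trivial module is a summand of $(L(a)\oo L(a)^*)^{(r)}$. The weights of $L(b)\oo L(b)^*$ are at most $2\ell^r-2<\ell^{r+1}$. Applying Lemma~\ref{lem:steinberg} to the evaluation map shows that $\St_r$ is a summand of $\St_r\oo L(b)\oo L(b)^*$. Hence $\St_r$ is a summand of $\St_r\oo L\oo L^*$.

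\medskip
\noindent{\bf Step 3: conclusion.} Let $m=\ell^r-1$, so that $m\leq k-1$. All binomial coefficients $\binom mi$ are invertible in $\F$, so the symmetric tensors in $U^{\oo m}$ map isomorphically onto $\Sym^mU=\St_r$. This gives an equivariant endomorphism $\varepsilon$ of $U^{\oo m}$ that factors through $\St_r$ and fixes $v^{\oo m}$ for each $v\in U$. By Theorem~\ref{thm:DP}, $\varepsilon$ is the action of an element of $\F\fS_m$, whose coefficients must sum to $1$. That element acts as the identity on $\Phi(T\oo U^{\oo m})_{\fS_m}$. It also acts as zero, by Step~2. So these coinvariants vanish for all $T$. Finally, $\Phi(T\oo U^{\oo(k-1)})_{\fS_{k-1}}$ is a quotient of $\Phi(T\oo U^{\oo(k-1-m)}\oo U^{\oo m})_{\fS_m}=0$, and we conclude by (\ref{eq:criterion}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vanishing}]
For $p<k$ we have $g_p\geq Qp$ and $t_p\geq Qp+k-1$, so Proposition~\ref{prop:basic} applies. We continue by induction on $p$, in two cases.

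Suppose that $p=k+2j$ with $j\geq 0$. Then
\[
g_p=Qp-j=k(p+1)+j,\qquad g_{p-1}=g_p-Q,\qquad t_p=g_p+k-2 .
\]
By Lemma~\ref{lem:step}(2), $Z_p$ is $g_p$-regular, so $H_p$ vanishes in degrees at least $g_p+k$. The remaining degree is $n=g_p+k-1=t_p+1$. Lemmas~\ref{lem:free} and~\ref{lem:descent} give $\overline{H_p(n)}=0$. On the other hand,
\[
n-2k-1=t_{p-2}+1\qquad\text{and}\qquad n-3k=t_{p-3}+2,
\]
so the inductive hypothesis and Lemma~\ref{lem:two-row} give $\overline{H_p(n)}=H_p(n)$. Thus $H_p(n)=0$.

Suppose now that $p=k+2j+1$ with $j\geq 0$. Then $g_p=Qp-j-1>kp$, and
\[
t_{p-1}=g_p-2,\qquad g_{p-1}=g_p-k\leq g_p-2,\qquad t_p=g_p+k-1 .
\]
By Lemma~\ref{lem:step}(1), $Z_p$ is $g_p$-regular. By (\ref{eq:kill}), $H_p$ vanishes in degrees above $t_p$.
\end{proof}

\section{Non-vanishing when $k+1$ is a power of the characteristic}\label{sec:nonvanishing}

In this section we assume that $Q$ is a power of $\ell$, and we put $s=Q/\ell$. The main point is that $H_p$ is non-zero in the last degree allowed by Proposition~\ref{prop:basic}.

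\begin{theorem}\label{thm:nonvanishing}
Let $p\geq 0$ and $n=Qp+k+s-2$. Put $t=s$ if $p$ is odd and $t=Q-s$ if $p$ is even. Let $\nu$ be the number of walks of length $n$ from $1$ to $t$, with steps $\pm1$, that stay in $\{1,\dots,k\}$. Then
\[
\binom{n}{s-1}\cdot\dim H_p(Qp+k-1)\ \geq\ \nu\ >\ 0 .
\]
\end{theorem}

\subsection{Periodic complexes}

For a finite set $X$, let $\cU(X)$ be the vector space with basis the subsets of $X$, and let $\cU_w(X)$ be spanned by the subsets of size $w$. We call $w$ the \defi{weight}. This is the space $U^{\oo X}$ of sections of $\mathcal O(1,\dots,1)$ on a product of projective lines. Let $D_i$ be the operator that sends a subset to the sum of its subsets with $i$ fewer elements. Then
\[
D_iD_j=\binom{i+j}{i}D_{i+j},
\]
and $D_i$ acts on $\cU(X\sqcup X')=\cU(X)\oo\cU(X')$ as $\sum_{j}D_j\oo D_{i-j}$. We put $u=D_s$. Since $\binom{\ell s}{s}$ is divisible by $\ell$, we have $u^\ell=0$.

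We call an increasing sequence of integers $(w_i)_{i\in\Z}$ \defi{admissible} if its consecutive differences are alternately $s$ and $Q-s$, in either order, and if $w_{-1}<0\leq w_0$. It defines a bounded complex $P$ with
\[
P_i=\cU_{w_i}(X),
\]
whose differentials are alternately $u$ and $u^{\ell-1}$, as dictated by the weights. Note that $P_i=0$ for $i<0$, and that
\begin{equation}\label{eq:sum}
w_i+w_{i+1}=w_0+w_1+Qi .
\end{equation}

For a matching $\sigma$ in $X$, let $\cU^\sigma\subset\cU(X)$ be the subspace fixed by all permutations of the points within the edges of $\sigma$. It is graded and stable under $u$, so it defines a subcomplex $P^\sigma\subset P$.

\begin{lemma}\label{lem:exact}
If $\sigma\neq\emptyset$, then $P^\sigma$ is exact.
\end{lemma}

\begin{proof}
It suffices to show that $\cU^\sigma$ is free over $\F[u]/(u^\ell)$. Choose $e\in\sigma$ and write $\cU^\sigma=W\oo W'$, where $W$ is the space of symmetric elements of $\cU(e)$ and $W'=\cU^{\sigma\setminus e}(X\setminus e)$. The space $W$ has basis $D_i(e)$ for $0\leq i\leq k=\ell s-1$. By Lucas's theorem $\binom{i+s}{s}\neq 0$ in $\F$ for $i<(\ell-1)s$. Hence $W$ is free over $\F[u]/(u^\ell)$, with basis $D_i(e)$ for $0\leq i<s$. Filter $W\oo W'$ by the weight in $W'$. On the graded pieces $u$ acts as $u\oo 1$, so they are free, and therefore $W\oo W'$ is free.
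\end{proof}

\subsection{The subquotient estimate}

The next statement is our counterpart of \cite[Theorem~2.1]{ORS}, combined with the vanishing range of Proposition~\ref{prop:basic}.

\begin{proposition}\label{prop:subquotient}
Let $(w_i)$ be admissible and let $n=|X|$. If $n\geq Qm+k-1+w_0$, then $H_m(P)$ is a subquotient of
\[
H_m(n-w_0)^{\oplus\binom{n}{w_0}} .
\]
In particular, $H_m(P)=0$ if $n\geq Qm+k+w_0$.
\end{proposition}

\begin{proof}
For $w\geq 0$ define
\[
C^{[w]}_j=\bigoplus_{|\sigma|=j}\F\sigma\oo\cU^\sigma_w\ \subset\ C_j(X)\oo\cU_w(X),
\]
where $\F\sigma$ is the line spanned by the chain of $\sigma$. This is a subcomplex for $\partial\oo 1$, because $\cU^\sigma\subset\cU^{\sigma\setminus e}$. The spaces $C_j^{[w_i]}$, for $i,j\geq 0$, form a bounded double complex. Its column $j=0$ is $P$, and its other columns are exact by Lemma~\ref{lem:exact}. So its total homology is that of $P$, and $H_m(P)$ has a filtration whose factors are subquotients of the groups $H_{m-i}(C^{[w_i]})$, $i\geq 0$.

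We now estimate the homology of $C^{[w]}$. A basis element is given by a matching $\sigma$, an integer $h(e)\in\{0,\dots,k\}$ for each $e\in\sigma$, and a set $Y$ of free points, with $|Y|+\sum_e h(e)=w$. Its second tensor factor is the sum of the subsets that meet each $e\in\sigma$ in $h(e)$ points and meet the free points in $Y$. Call $e$ \defi{marked} if $h(e)>0$, and filter $C^{[w]}$ by the number $c$ of marked edges. On the graded pieces the differential removes only unmarked edges. So the $c$-th piece is a direct sum of copies of complexes $C(n-ck-f)$, shifted by $c$, where $f=|Y|\leq w-c$. The piece with $c=0$ is $C(n-w)^{\oplus\binom nw}$.

Assume that $n\geq Qj+k-1+w$. For $c\geq 1$ we get
\[
n-ck-f\ \geq\ n-w-c(k-1)\ \geq\ Q(j-c)+k-1+2c,
\]
so $H_{j-c}(n-ck-f)=0$ by Proposition~\ref{prop:basic}. Thus $H_j(C^{[w]})$ is a quotient of $H_j(n-w)^{\oplus\binom nw}$. In particular it is zero if $n\geq Qj+k+w$.

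For $i\geq 1$ we have $w_i\leq w_0+Qi-1$. The hypothesis then gives $n\geq Q(m-i)+k+w_i$, so $H_{m-i}(C^{[w_i]})=0$. Only the term $i=0$ remains, and it has the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonvanishing}]
Let $|X|=n$, and take the admissible sequence with $w_0=s-1$ and $w_1=Q-1$. Then $n=Qp+k-1+w_0$. By Proposition~\ref{prop:subquotient}, $H_m(P)=0$ for $m<p$, and $H_p(P)$ is a subquotient of a sum of $\binom n{s-1}$ copies of $H_p(Qp+k-1)$. It remains to prove that $\dim H_p(P)=\nu>0$.

We first show that $H_m(P)=0$ for $m>p$. Pairing each subset of $X$ with its complement gives a non-degenerate form on $\cU(X)$, and $u$ is self-adjoint for it. The dual of $P$ is therefore the complex $P'$ of the admissible sequence $(w'_i)$ whose terms are the numbers $n-w_i$. The group $H_m(P)$ is dual to $H_{m'}(P')$, where $w'_{m'}=n-w_m$ and $w'_{m'+1}=n-w_{m-1}$. The terms of $(w_i')$ in the interval $[0,Q)$ are $w'_0$ and $w'_1$. One of them is congruent to $n-w_0\equiv-2\pmod Q$, so $w'_1\geq k-1$. For $m>p$, formula (\ref{eq:sum}) gives
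\[
w_{m-1}+w_m\ \geq\ Qp+Q+s-2=n+1 .
\]
Applying (\ref{eq:sum}) to $(w_i')$, we obtain
\[
Qm'+k+w'_0=2n-(w_{m-1}+w_m)+k-w'_1\ \leq\ n .
\]
So $H_{m'}(P')=0$ by Proposition~\ref{prop:subquotient}.

It follows that $\dim H_p(P)=|\chi|$, where
\[
\chi=\sum_{w\equiv s-1\ (Q)}\binom nw-\sum_{w\equiv-1\ (Q)}\binom nw .
\]
Let $\omega(j)$ be the number of sequences of $n$ steps $\pm1$ whose sum is congruent to $j$ modulo $2Q$. Then $\omega(j)=\omega(-j)$, and the sum of $\binom nw$ over $w\equiv a\pmod Q$ equals $\omega(2a-n)$. Since $n=Q(p+1)+s-3$, we get
\[
\chi=\omega\bigl(s+1-Q(p+1)\bigr)-\omega\bigl(1-s-Q(p+1)\bigr)=(-1)^p\bigl(\omega(t-1)-\omega(t+1)\bigr).
\]
By the reflection principle, $\omega(t-1)-\omega(t+1)$ counts the walks of length $n$ from $1$ to $t$ that avoid $0$ and $Q$. So $|\chi|=\nu$. Such walks exist because $1\leq t\leq k$, $n\geq t-1$, $n\equiv t-1\pmod 2$, and $k\geq 2$.
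\end{proof}

\subsection{Proof of the Main Theorem}

We prove (\ref{eq:main-nonvan}) first. Let $n>k$ and $p=\mu+1=\lfloor(n+1)/Q\rfloor$, so that $Qp-1\leq n\leq Qp+k-1$. We must show that $H_p(n)\neq 0$.

Suppose that $n\geq Qp$. Since $Z_p$ is generated in degrees at most $Qp$, the group $H_p(Qp+k-1)$ is spanned by images of copies of $H_p(n)$. It is non-zero by Theorem~\ref{thm:nonvanishing}, so $H_p(n)\neq 0$.

Suppose that $n=Qp-1$, in which case $p\geq 2$. Let $X'$ have $Q(p-1)$ elements. By Lemma~\ref{lem:step}(2), $Z_{p-1}(X')$ is spanned by cycles on proper subsets of $X'$ and by cycles $([ba]-[ba'])w$. Those of the first kind become boundaries in degree $Q(p-1)+k-1$, by (\ref{eq:kill}). Since $H_{p-1}$ is non-zero in that degree and is generated in degrees at most $Q(p-1)$, some cycle $([ba]-[ba'])w$ is not a boundary on $X'$. Add to $X'$ a disjoint edge $e=b'\cup\{a''\}$, obtaining a set $X$ with $n$ elements. The chain
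\[
y=\sum_{\pi}\sgn(\pi)\,[b'\pi(a'')]\,[b\,\pi(a)]\,w,
\]
where $\pi$ runs over the permutations of $\{a,a',a''\}$, is a cycle in $C_p(X)$. Consider the map $C_j(X)\to C_{j-1}(X')$ that sends $[e]x$ to $x$ and kills the matchings not containing $e$. It anticommutes with $\partial$, and it sends $y$ to $([ba]-[ba'])w$. So $y$ is not a boundary. This proves (\ref{eq:main-nonvan}), and shows that $M_k(n)$ is not $\mu$-connected when $k+1$ is a prime power.

Statement (\ref{eq:main-van}) is part of Theorem~\ref{thm:vanishing}. If $k+1$ is not a prime power, it holds for every $\ell$, and hence with integer coefficients. Again let $p=\mu+1$. If $n=k^2+2k-1$, then $p=k$ and $n=t_p+1$. If $n\geq 3kQ-1$, then $p\geq 3k$ and $t_p\leq Qp-2<n$. In both cases $\widetilde H_\mu(M_k(n);\Z)=0$. The complex is $(\mu-1)$-connected by \cite{Ath}, and $\mu\geq 2$, so it is $\mu$-connected by the Hurewicz theorem. \qed

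\section{Examples}\label{sec:examples}

When $k+1$ is a power of $\ell$, we can still apply (\ref{eq:main-van}) to all the other primes. It follows that $\widetilde H_{p-1}(M_k(n);\Z)$ is a finite $\ell$-group for $n>t_p$. In particular $\widetilde H_\mu(M_k(n);\Z)$ is a non-zero finite $\ell$-group for all $n\geq 3k(k+1)-1$.

\begin{example}
Let $k=2$. Then $\widetilde H_{p-1}(M_2(n);\Z)$ is a finite $3$-group for $n\geq\lceil 5p/2\rceil+2$. For $p=5$ this range starts at $n=15$, and it cannot start earlier, because $\widetilde H_4(M_2(14);\Z)$ has $5$-torsion \cite{Jon}. In Theorem~\ref{thm:nonvanishing} we have $s=1$ and $\nu=1$. This agrees with Bouc's computation $\widetilde H_{p-1}(M_2(3p+1);\Z)=\Z/3$ for $p\geq 2$ \cite{Bou}.
\end{example}

\begin{example}
Let $k=4$ and $\ell=5$, so that $s=1$. Walks on a path with four vertices are counted by Fibonacci numbers, and $\nu=f_{5p+2}$, where $f_1=f_2=1$. For $p\geq 4$, the group $\widetilde H_{p-1}(M_4(5p+3);\Z)$ is therefore a finite $5$-group that needs at least $f_{5p+2}$ generators. For instance, $\widetilde H_3(M_4(23);\Z)$ needs at least $17711$.
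\end{example}

We end with the application to syzygies. For the Veronese embedding of $\PP V$ of degree $k$, the group $K_{p,q}$ of $p$-th syzygies of degree $p+q$ is the homology of the Koszul complex at
\[
\textstyle\bigwedge^p(\Sym^kV)\oo\Sym^{qk}V .
\]
If $n=(p+q)k\leq\dim V$, the part of this complex of weight $(1^n,0,\dots,0)$ is the chain complex $C(n)$; see \cite{RR} for this dictionary. So $K_{p,q}$ contains $H_p(n)$, and (\ref{eq:main-nonvan}) gives the following.

\begin{corollary}\label{cor:veronese}
Assume that $k+1$ is a power of the characteristic. For $q\geq 1$,
\[
K_{p,q}\neq 0\qquad\text{whenever}\qquad (q-1)k+1\leq p\leq qk+1\quad\text{and}\quad\dim V\geq(p+q)k .
\]
In particular $K_{k+1,2}\neq 0$ for $\dim V\geq k(k+3)$, so property $N_{k+1}$ fails.
\end{corollary}

\begin{thebibliography}{BLV\v Z}

\bibitem[Ath]{Ath} C.~A. Athanasiadis, \emph{Decompositions and connectivity of matching and chessboard complexes}, Discrete Comput. Geom. \textbf{31} (2004), 395--403.

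\bibitem[BEO]{BEO} D.~Benson, P.~Etingof, and V.~Ostrik, \emph{New incompressible symmetric tensor categories in positive characteristic}, Duke Math. J. \textbf{172} (2023), 105--200.

\bibitem[BLV\v Z]{BLVZ} A.~Bj\"orner, L.~Lov\'asz, S.~T. Vre\'cica, and R.~T. \v Zivaljevi\'c, \emph{Chessboard complexes and matching complexes}, J. London Math. Soc. \textbf{49} (1994), 25--39.

\bibitem[Bou]{Bou} S.~Bouc, \emph{Homologie de certains ensembles de $2$-sous-groupes des groupes sym\'etriques}, J. Algebra \textbf{150} (1992), 158--186.

\bibitem[BCR]{BCR} W.~Bruns, A.~Conca, and T.~R\"omer, \emph{Koszul homology and syzygies of Veronese subalgebras}, Math. Ann. \textbf{351} (2011), 761--779.

\bibitem[CE]{CE} T.~Church and J.~S. Ellenberg, \emph{Homology of FI-modules}, Geom. Topol. \textbf{21} (2017), 2373--2418.

\bibitem[DP]{DP} C.~De Concini and C.~Procesi, \emph{A characteristic free approach to invariant theory}, Adv. Math. \textbf{21} (1976), 330--354.

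\bibitem[Jan]{Jan} J.~C. Jantzen, \emph{Representations of algebraic groups}, 2nd ed., Math. Surveys Monogr., vol.~107, Amer. Math. Soc., 2003.

\bibitem[Jon]{Jon} J.~Jonsson, \emph{Five-torsion in the homology of the matching complex on 14 vertices}, J. Algebraic Combin. \textbf{29} (2009), 81--90.

\bibitem[Kso]{Kso} R.~Ksontini, \emph{Simple connectivity of the Quillen complex of the symmetric group}, J. Combin. Theory Ser. A \textbf{103} (2003), 257--279.

\bibitem[MS]{MS} V.~B. Mnukhin and J.~Siemons, \emph{On modular homology in the Boolean algebra}, J. Algebra \textbf{179} (1996), 191--199.

\bibitem[ORS]{ORS} L.~Oeding, C.~Raicu, and S.~V Sam, \emph{On the (non-)vanishing of syzygies of Segre embeddings}, Algebr. Geom. \textbf{6} (2019), 571--591.

\bibitem[OP]{OP} G.~Ottaviani and R.~Paoletti, \emph{Syzygies of Veronese embeddings}, Compositio Math. \textbf{125} (2001), 31--37.

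\bibitem[RR]{RR} V.~Reiner and J.~Roberts, \emph{Minimal resolutions and the homology of matching and chessboard complexes}, J. Algebraic Combin. \textbf{11} (2000), 135--154.

\bibitem[SW]{SW} J.~Shareshian and M.~L. Wachs, \emph{Torsion in the matching complex and chessboard complex}, Adv. Math. \textbf{212} (2007), 525--570.

\bibitem[Wac]{Wac} M.~L. Wachs, \emph{Topology of matching, chessboard, and general bounded degree graph complexes}, Algebra Universalis \textbf{49} (2003), 345--385.

\bibitem[Wil]{Wil} M.~Wildon, \emph{The multistep homology of the simplex and representations of symmetric groups}, Math. Proc. Cambridge Philos. Soc. \textbf{169} (2020), 231--253.

\end{thebibliography}

\end{document}
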